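\documentclass[a4paper,12pt,reqno]{amsbook}
\usepackage{amsmath,amssymb}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\hT}{\widehat{\mathcal T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Sub}{Sub}

\begin{document}

\title{Perfect elements and threshold polynomials in modular lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gelfand and Ponomarev constructed \emph{perfect} elements in the free modular lattices $D^r$, and Stekolshchik did so in $D^{2,2,2}$. In this work we classify the perfect elements of the modular lattice freely generated by an \emph{arbitrary} finite poset, wild posets included, modulo linear equivalence over any given field.

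One formula produces all of them: every perfect element is a \emph{threshold polynomial}, the modular analog of an elementary symmetric function. A set of indecomposable representations supports a perfect element exactly when it is closed under successors and is cut out by one linear inequality on dimension vectors, with positive integer weights on the subspaces. Perfectness is algorithmically decidable.

For all unions of chains we obtain an explicit list, independent of the field. It contains Stekolshchik's completeness conjecture as a special case. The main tool is a closed formula for the Harder--Narasimhan filtration, valid in every modular lattice of finite length.
\end{abstract}

\subjclass{16G20, 06C05, 06B15}
\keywords{Modular lattices, Perfect polynomials, Harder--Narasimhan filtration}
\maketitle

\chapter{Introduction}

\section{Modular lattices, representations, perfect elements}

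All our lattices have a least element $0$ and a greatest element $I$. The sum and the intersection are written $a+b$ and $ab$.

Fix a field $k$ and a finite poset $P$. Let $D(P)$ be the modular lattice freely generated by elements $e_p$, $p\in P$, subject to $e_p\subseteq e_q$ for $p\le q$. An antichain of $r$ points gives $D^r$, and a disjoint union of chains gives $D^{n_1,\dots,n_r}$.

A \emph{representation} is a finite dimensional $k$-space $X$ with subspaces $X_p$ such that $X_p\subseteq X_q$ for $p\le q$. A \emph{morphism} $g\colon X\to Y$ is a linear map with $g(X_p)\subseteq Y_p$. A subspace $U\subseteq X$ and the quotient $X/U$ are representations, with the subspaces $U\cap X_p$ and $(X_p+U)/U$. Every $a\in D(P)$ defines a subspace $a(X)\subseteq X$, and
\begin{equation}\label{functor}
 g(a(X))\subseteq a(Y),\qquad a(X\oplus Y)=a(X)\oplus a(Y).
\end{equation}
We write $a\equiv b \bmod\theta$ (\emph{linear equivalence}) if $a(X)=b(X)$ for all $X$.

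An element $a$ is \emph{perfect} \cite{GP74} if $a(X)$ equals $0$ or $X$ for every indecomposable $X$. Its \emph{support} is the set of isomorphism classes of indecomposables with $a(X)=X$. The support determines $a$ modulo $\theta$.

A set $\cS$ of indecomposables is called \emph{closed} if, with every $X$, it contains each indecomposable that receives a non-zero morphism from $X$. By \eqref{functor}, supports are closed. To classify the perfect elements is to say which closed sets occur, and to give a polynomial for each of them.

\section{Outline of threshold polynomials}

\subsection{The idea}
Let $w=(a_1,\dots,a_r)$ be a word whose letters are elements of a modular lattice. Repetitions are allowed, and $w^N$ denotes $w$ written $N$ times. The \emph{threshold polynomials} $\sigma_j(w)$, $j\in\mathbb Z$, are defined by
\begin{equation}\label{sigma}
 \sigma_j(\varnothing)=\begin{cases} I & \text{for } j\le 0,\\ 0 & \text{for } j>0,\end{cases}
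 \qquad
 \sigma_j(w,a)=\sigma_j(w)+a\,\sigma_{j-1}(w).
\end{equation}
In a lattice of sets, $\sigma_j(w)$ consists of the points that lie in at least $j$ letters. In a modular lattice it depends on the order of the letters. The next theorem shows that, for long periodic words, this dependence disappears.

\begin{theorem}[see \S\ref{s:HN}]\label{th:HN}
Let $L$ be a modular lattice of length at most $\ell$, with height function $d$. For a word $w=(a_1,\dots,a_r)$ in $L$ and a real number $s$, put
\[
 \lambda(u)=\sum_{i=1}^r d(a_iu)-s\,d(u).
\]
Suppose that $\lambda(u)<\lambda(h)$ for every $u\ne h$ comparable with $h$. Then
\[
 h=\sigma_{\lceil sN\rceil}(w^N)\quad\text{for all } N\ge N_0,
\]
where $N_0$ depends only on $r$, $\ell$ and $s$.
\end{theorem}

If $s$ is not a fraction with denominator at most $\ell$, every element maximizing $\lambda$ satisfies the hypothesis. As $s$ varies, these elements form the \emph{Harder--Narasimhan filtration} of the system $a_1,\dots,a_r$.

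\subsection{The classification}
In $D(P)$, the letters of a threshold polynomial are always taken among the generators. The main result of the work is the following.

\begin{theorem}[see \S\ref{s:main}]\label{th:main}
Let $P$ be any finite poset and $\cS$ a closed set of its indecomposable representations. The following conditions are equivalent.
\begin{enumerate}
\item $\cS$ is the support of a perfect element of $D(P)$.
\item $\cS$ is the support of a perfect threshold polynomial.
\item There is a finite subset $\cS_0\subseteq\cS$ such that every $X\in\cS$ is spanned by images of morphisms from members of $\cS_0$.
\item There are positive integers $m_p$ and a rational number $s$ such that
\begin{equation}\label{lambda}
 \lambda(X)=\sum_{p\in P}m_p\dim X_p-s\dim X
\end{equation}
is positive on $\cS$ and negative on all other indecomposables.
\end{enumerate}
Given {\rm(4)}, let $w$ be any word containing each $e_p$ exactly $m_p$ times. Then $\sigma_{\lceil sN\rceil}(w^N)$ is perfect with support $\cS$ for all large $N$.
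\end{theorem}

Perfect elements are Manin's \emph{modular questions} of quantum logic, see \cite[Ch.~1]{St04}. They can be recognized effectively.

\begin{theorem}[see \S\ref{s:alg}]\label{th:alg}
Whether $a\in D(P)$ is perfect depends only on the characteristic of $k$. There is an algorithm which, given $P$ and $a$, computes the finite or cofinite set of characteristics in which $a$ is perfect.
\end{theorem}

\subsection{Unions of chains}
Here the answer becomes a list. Recall that an element $a$ of a lattice is \emph{neutral} if any triple $a,b,c$ generates a distributive sublattice.

\begin{theorem}[see Ch.~\ref{c:chains}]\label{th:chains}
Let $P$ be a disjoint union of chains.
\begin{enumerate}
\item The supports of perfect elements are exactly the closed sets that are finite or have finite complement.
\item The lattice of perfect elements modulo $\theta$ does not depend on $k$. Each of its members is given by one threshold polynomial for all fields.
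\item An element of $D(P)/\theta$ is neutral if and only if it is perfect.
\end{enumerate}
\end{theorem}

\section{Bibliographic notes: perfect elements, stability}

Gelfand and Ponomarev \cite{GP74} constructed the sublattice $B^+\cup B^-$ of perfect elements of $D^r$. Its completeness modulo $\theta$ was studied by Dlab and Ringel \cite{DR80} and by Cylke \cite{Cyl82}. Herrmann \cite{H82} found another construction for $D^4$. Cylke \cite{Cyl93} built analogs of $B^\pm$ for posets of finite type and of finite growth; here we follow the account in \cite{St04}. Stekolshchik \cite{St04} constructed a lattice $H^+\cup H^-$ of perfect elements in $D^{2,2,2}$ and conjectured that it is complete. We know of no earlier classification for arbitrary posets.

Theorem \ref{th:HN} has several precursors.
\begin{itemize}
\item Valdimarsson \cite{Va10} proved that the subspace conditions in the Brascamp--Lieb inequality need only be tested on the lattice generated by the given subspaces. This already places the Harder--Narasimhan filtration in that lattice, though without a formula.
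\item Bercovici, Collins, Dykema, Li and Timotin \cite{BCDLT} solved Schubert problems with three flags and a unique solution by lattice polynomials.
\item The idea of iterating a monotone operator until it stabilizes or reveals a destabilizing subobject is Laffaille's \cite{La80}. Faltings \cite{Fa95} applied it to filtered spaces.
\item Filtrations of modular lattices and their addition are studied by Cornut \cite{Co17}. A related iteration appears in the algorithm of Hamada and Hirai \cite{HH21}.
\end{itemize}
From the theory of torsion classes we use results of Smal\o, Adachi--Iyama--Reiten and Asai. They are collected in Fact \ref{fact}.

\section{Outline of this work}

Perfect elements are reached in three steps:
\[
 \textbf{Threshold}\ \Longrightarrow\ \textbf{Harder--Narasimhan}\ \Longrightarrow\ \textbf{Radical}\ \Longrightarrow\ \textbf{Perfect}.
\]
Ch.~\ref{c:HN} uses only lattice theory. In Ch.~\ref{c:perfect} we determine all torsion radicals given by lattice polynomials, and the perfect elements appear as the split ones. Ch.~\ref{c:chains} treats unions of chains. Questions left open are listed at the end.

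\section{Examples of threshold polynomials}

\underline{The lattice $D^3$}. For $w=(e_1,e_2,e_3)$ we obtain Dedekind's two medians:
\[
 \sigma_3(w^2)=(e_1+e_2)(e_1+e_3)(e_2+e_3),\qquad
 \sigma_4(w^2)=e_1e_2+e_1e_3+e_2e_3 .
\]
It suffices to check this in the diamond $M_3$ and in the two-element lattice.

\underline{The lattice $D^4$}. The ratio $\sum\dim X_i/\dim X$ takes the values $2-2/n$, $n\ge1$, on the successive layers of preprojective quadruples. It is at least $2$ on the other indecomposables. Let $w=(e_1,e_2,e_3,e_4)$, and let $s<2$ be a rational number different from these values. For large $N$, the element $\sigma_{\lceil sN\rceil}(w^N)$ is perfect and vanishes exactly on the indecomposables with ratio below $s$.

\chapter{Threshold polynomials in lattices of finite length}\label{c:HN}

\section{Basic relations for threshold polynomials}

\begin{proposition}\label{basic}
Let $w=(a_1,\dots,a_r)$ be a word in a modular lattice.
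\begin{enumerate}
\item $\sigma_j(w)\subseteq\sigma_{j-1}(w)$, and $\sigma_j(w)\subseteq\sigma_j(w,w')$ for every word $w'$.
\item The polynomial dual to $\sigma_j(w)$ is $\sigma_{r+1-j}(w)$.
\item The element $\sigma_j(w)$ contains the value of $\sigma_j$ computed in $[0,h]$ with the letters $a_ih$. It is contained in the value computed in $[h,I]$ with the letters $a_i+h$.
\end{enumerate}
\end{proposition}

\begin{proof}
Headings (1) and (3) follow from \eqref{sigma} by induction on $r$. By (1) and the modular law,
\[
 \sigma_j(w,a)=\sigma_{j-1}(w)\,\bigl(a+\sigma_j(w)\bigr).
\]
This is the dual recursion with the indices reversed, so (2) also follows by induction.
\end{proof}

\section{The operator $\Psi$ and the vanishing lemma}

From now on $L$ has length at most $\ell$. Put $\deg u=\sum_i d(a_iu)$.

A \emph{filtration} of $u\in L$ is a decreasing sequence $x=(x^j)_{j\in\mathbb Z}$ with $x^j=u$ for $j\ll0$ and $x^j=0$ for $j\gg0$. Filtrations are compared and added termwise. Put
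\[
 |x|=\sum_j j\,\bigl(d(x^j)-d(x^{j+1})\bigr).
\]
For two filtrations of the same element, $|y|-|x|=\sum_j(d(y^j)-d(x^j))$. Hence $x\subseteq y$ implies $|x|\le|y|$.

Define $(T_ax)^j=x^j+a\,x^{j-1}$. This is again a filtration of $u$. By modularity,
\[
 d((T_ax)^j)-d(x^j)=d(ax^{j-1})-d(ax^j),
\]
and summation over $j$ gives $|T_ax|=|x|+d(au)$. For an integer $n$, define the order-preserving operator
\[
 (\Psi x)^j=(T_{a_r}\cdots T_{a_1}x)^{j+n}.
\]
It has three properties.
\begin{enumerate}
\item[(a)] $|\Psi x|=|x|+\deg u-n\,d(u)$ for every filtration $x$ of $u$.
\item[(b)] $(\Psi x)^j$ depends only on $x^{j+n-r},\dots,x^{j+n}$.
\item[(c)] $(\Psi^No)^j=\sigma_{Nn+j}(w^N)$, where $o^j=I$ for $j\le0$ and $o^j=0$ for $j>0$.
\end{enumerate}

\begin{lemma}\label{vanish}
1) If $\deg u<n\,d(u)$ for all $u\ne0$, then $\sigma_j(w^N)=0$ whenever $j>Nn+r\ell$.

2) If $\deg I-\deg u>n\,(d(I)-d(u))$ for all $u\ne I$, then $\sigma_j(w^N)=I$ whenever $j\le Nn-r\ell$.
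\end{lemma}

\begin{proof}
1) We may assume $I\ne0$, so that $n>0$. Put $y_0=o$ and $y_{N+1}=o+\Psi y_N$. By induction, $y_N\subseteq y_{N+1}$ and $\Psi^No\subseteq y_N$. Fix $N$ and write $y=y_N$. Since $o^j=0$ for $j\ge1$,
\begin{equation}\label{subsol}
 y^j\subseteq(\Psi y)^j\quad\text{for } j\ge1 .
\end{equation}

Suppose that $y^c=y^{c+r}=u\ne0$ for some $c\ge1$. Consider the filtration $z^j=u\,y^j$ of $u$. It coincides with $y$ for $j\ge c$. By (b) and \eqref{subsol},
\[
 (\Psi z)^j=(\Psi y)^j\supseteq y^j=z^j\quad\text{for } j\ge c+r .
\]
In particular $(\Psi z)^{c+r}\supseteq u$. Hence $(\Psi z)^j\supseteq u=z^j$ for $j\le c+r$ as well. Thus $\Psi z\supseteq z$, and (a) gives $\deg u\ge n\,d(u)$, a contradiction.

So the chain $y^1\supseteq y^{1+r}\supseteq y^{1+2r}\supseteq\cdots$ decreases strictly until it reaches $0$. Therefore $y^{1+r\ell}=0$, and the claim follows from (c).

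2) In the dual lattice, $u$ has height $d'(u)=d(I)-d(u)$ and degree
\[
 \sum_i\bigl(d(I)-d(a_i+u)\bigr)=r\,d'(u)-(\deg I-\deg u).
\]
Hence heading 1) applies there with $r-n$ in place of $n$. It remains to use Proposition \ref{basic}(2).
\end{proof}

\section{A proof of the Harder--Narasimhan formula}\label{s:HN}

For $u\subsetneq v$, call $(\deg v-\deg u)/(d(v)-d(u))$ the \emph{slope} of $[u,v]$. It is a fraction in $[0,r]$ with denominator at most $\ell$. There are finitely many such fractions. So we can choose integers $q>0$, $n_1$, $n_2$, depending only on $r,\ell,s$, such that $n_1/q<s<n_2/q$ and no slope other than $s$ lies in $[n_1/q,\,n_2/q]$.

By the hypothesis of Theorem \ref{th:HN}, all intervals $[h,v]$ then have slope less than $n_1/q$. All intervals $[u,h]$ have slope greater than $n_2/q$.

In $[h,I]$ with the letters $a_i+h$, the degree of $v$ is $\deg v-\deg h$. In $[0,h]$ with the letters $a_ih$, the degree of $u$ is $\deg u$. Apply Lemma \ref{vanish} to the word $w^q$ in these two intervals. Together with Proposition \ref{basic}, it gives
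\begin{align*}
 \sigma_j(w^N)\subseteq\sigma_j(w^{q\lceil N/q\rceil})\subseteq h
   &\quad\text{for } j>\lceil N/q\rceil\, n_1+qr\ell,\\
 \sigma_j(w^N)\supseteq\sigma_j(w^{q\lfloor N/q\rfloor})\supseteq h
   &\quad\text{for } j\le\lfloor N/q\rfloor\, n_2-qr\ell .
\end{align*}
The index $j=\lceil sN\rceil$ satisfies both conditions once $N$ exceeds a bound depending only on $r,\ell,s$. Theorem \ref{th:HN} is proved. \qed

\chapter{Perfect polynomials in $D(P)$}\label{c:perfect}

\section{Linear formulas}\label{s:formulas}

We recall a standard device. A \emph{linear formula} $\varphi$ is a finite system of homogeneous linear equations with integer coefficients in vector unknowns $x_1,\dots,x_b$, together with conditions of the form $x_i\in X_p$. Its value $\varphi(X)\subseteq X^c$ is the projection of the solution set to the first $c$ unknowns.

Such subspaces are effectively closed under sums, intersections, direct products, and images and preimages by integer matrices. In particular, every $a\in D(P)$ is given by a formula with $c=1$.

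Let $M_\varphi$ be the space with generators $x_1,\dots,x_b$ and with the equations of $\varphi$ as relations. Let $(M_\varphi)_q$ be spanned by the unknowns required to lie in some $X_p$ with $p\le q$. Put $v=(x_1,\dots,x_c)\in M_\varphi^c$. Solutions of $\varphi$ in $X$ are the same as morphisms $M_\varphi\to X$. Therefore
\begin{equation}\label{free}
 \varphi(X)=\{g(v)\mid g\colon M_\varphi\to X\}.
\end{equation}
Consequently, $\varphi(X)\subseteq\psi(X)$ holds for all $X$ if and only if $v\in\psi(M_\varphi)$. This is the solvability over $k$ of an inhomogeneous linear system whose integer coefficients do not depend on $k$.

\section{Radicals and torsion pairs}\label{s:radicals}

A \emph{radical} $t$ assigns to every representation $X$ a subspace $tX$, so that
\[
 g(tX)\subseteq tY \text{ for all } g\colon X\to Y,\qquad t(tX)=tX,\qquad t(X/tX)=0 .
\]
Put $\cT=\{X\mid tX=X\}$ and $\cF=\{X\mid tX=0\}$. The class $\cT$ is closed under surjective morphisms. A representation with an injective morphism into a member of $\cF$ lies in $\cF$. All morphisms from $\cT$ to $\cF$ vanish.

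Let $A$ be the incidence algebra of $P$ with a greatest point $*$ adjoined. An $A$-module $V$ is a commutative diagram of finite dimensional spaces $V_p$ and $V_*$. Representations are the modules in which all maps $V_p\to V_*$ are injective. Replacing each $V_p$ by its image in $V_*$ turns a module $V$ into a representation $\overline V$. Put
\[
 \hT=\{V\mid\overline V\in\cT\}.
\]
This class contains the simple modules $S_p$, $p\in P$.

The pair $(\hT,\cF)$ is a torsion pair in $\operatorname{mod}A$. Indeed, a homomorphism from $V$ to a representation factors through $\overline V$, so $\Hom(\hT,\cF)=0$. Further, the preimages of $t\overline V$ form a submodule $V'\in\hT$ with $V/V'=\overline V/t\overline V\in\cF$.

As usual, $\Fac M$ and $\Sub M$ denote the quotients and the submodules of finite direct sums of copies of $M$.

\begin{fact}\label{fact}
For a torsion pair $(\mathcal X,\mathcal Y)$ in the category of finite dimensional modules over a finite dimensional $k$-algebra, the following are equivalent.
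\begin{enumerate}
\item[(a)] $\mathcal X=\Fac M$ for some module $M$.
\item[(b)] $\mathcal Y=\Sub C$ for some module $C$.
\item[(c)] Some rational linear form on the Grothendieck group is positive on all non-zero modules in $\mathcal X$ and negative on all non-zero modules in $\mathcal Y$.
\end{enumerate}
\end{fact}

The equivalence of (a) and (b) is due to Smal\o\ \cite{Sm84}. The classes in (a) are the classes $\Fac H^0(U)$ of two-term silting complexes $U$ \cite{AIR}. The Euler form $\langle U,-\rangle$ then satisfies (c); see \cite{Yu18}, \cite{BST} and \cite[Th.~1.3]{As21}.

Conversely, a form as in (c) has no non-zero semistable module. By \cite[Th.~1.4]{As21} it lies in the open cone of some $U$, and $\mathcal X=\Fac H^0(U)$ by \cite[Th.~1.3]{As21}. The field in \cite{As21} is arbitrary.

\section{The theorem on radicals}\label{s:main}

\begin{theorem}\label{th:rad}
For a radical $t$, the following conditions are equivalent.
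\begin{enumerate}
\item[(1)] There is $a\in D(P)$ with $tX=a(X)$ for all $X$.
\item[(2)] There is a threshold polynomial with this property.
\item[(3)] There is $M\in\cT$ such that every $Z\in\cT$ is spanned by images of morphisms $M\to Z$.
\item[($3^*$)] There is $C\in\cF$ such that, for every $Y\in\cF$, the morphisms $Y\to C$ have zero common kernel.
\item[(4)] Some form \eqref{lambda}, with positive integers $m_p$ and rational $s$, is positive on $\cT\setminus\{0\}$ and negative on $\cF\setminus\{0\}$.
\end{enumerate}
Given {\rm(4)}, let $w$ contain each $e_p$ exactly $m_p$ times. Then $t$ is given by $\sigma_{\lceil sN\rceil}(w^N)$ for all $N$ beyond a bound depending only on $\sum m_p$, $s$, $\dim M$ and $\dim C$.
\end{theorem}

\begin{proof}
\underline{$(2)\Rightarrow(1)$} is trivial.

\underline{$(1)\Rightarrow(3)$}. Let $\varphi$ be a formula for $a$. Then $v\in a(M_\varphi)=tM_\varphi$. By \eqref{free}, the representation $M=tM_\varphi$ satisfies (3).

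\underline{$(3^*)\Leftrightarrow(4)$}. Condition $(3^*)$ says that $\cF=\Sub C$. If it holds, Fact \ref{fact} gives a form
\[
 \lambda(V)=\sum_p m_p\dim V_p-s\dim V_*
\]
that separates $\hT$ from $\cF$. Here $m_p=\lambda(S_p)>0$, and after scaling the $m_p$ are integers. This is (4).

Conversely, assume (4), and extend $\lambda$ to modules by the same formula. Let $0\ne V\in\hT$. If $V_*\ne0$, then $\lambda(V)\ge\lambda(\overline V)>0$. If $V_*=0$, then $\lambda(V)>0$ because all $m_p$ are positive. So Fact \ref{fact} gives $(3^*)$.

\underline{$(3)\Leftrightarrow(4)$}. The dual space $X^*$ with the subspaces $X_p^\perp$ is a representation of $P^{\rm op}$. The rule $X^*\mapsto(tX)^\perp$ is a radical, whose classes $\cT$ and $\cF$ are the duals of our $\cF$ and $\cT$. This duality interchanges (3) and $(3^*)$. It preserves (4), because
\[
 \sum_p m_p\dim X_p^\perp-\Bigl(\sum_p m_p-s\Bigr)\dim X^*=-\lambda(X).
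\]

\underline{$(4)\Rightarrow(2)$}. We now have $M$ and $C$ at our disposal. For every proper subspace $U\subset M$,
\[
 \lambda(M)-\lambda(U)=\lambda(M/U)>0 .
\]
For every non-zero subspace $U\subseteq C$, we have $\lambda(U)<0$. Apply Theorem \ref{th:HN} to the subspace lattice of $M$ with $h=M$, and to that of $C$ with $h=0$. For $\sigma=\sigma_{\lceil sN\rceil}(w^N)$ and $N$ large, we get
\[
 \sigma(M)=M,\qquad\sigma(C)=0 .
\]
By \eqref{functor}, (3) and $(3^*)$, it follows that $\sigma(Z)=Z$ for all $Z\in\cT$ and $\sigma(Y)=0$ for all $Y\in\cF$. Finally, apply \eqref{functor} to the morphisms $tX\to X\to X/tX$. The first gives $tX\subseteq\sigma(X)$, and the second gives $\sigma(X)\subseteq tX$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By the Krull--Schmidt theorem, write $X=X'\oplus X''$, where the indecomposable summands of $X'$ lie in $\cS$ and those of $X''$ do not. Since $\cS$ is closed, there are no non-zero morphisms from representations of the first kind to those of the second. Hence $tX=X'$ is well defined and is a radical.

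By \eqref{functor}, an element $a$ is perfect with support $\cS$ if and only if $a(X)=tX$ for all $X$. So conditions (1)--(4) of Theorem \ref{th:main} are conditions (1)--(4) of Theorem \ref{th:rad} for this radical.
\end{proof}

\begin{corollary}\label{fin}
For every $P$, a closed set that is finite or has finite complement is the support of a perfect element. In particular, if $P$ has finite representation type, every closed set is a support.
\end{corollary}

\begin{proof}
Condition (3) holds in the first case, and $(3^*)$ in the second.
\end{proof}

In general, a support and its complement may both be infinite. For example, place one four-point antichain entirely below another, and take the sum of the four lower generators.

\section{Recognition of perfect elements}\label{s:alg}

We adapt the Gelfand--Ponomarev construction of the Coxeter functor to posets. For a representation $Y$, put
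\begin{gather*}
 KY=\Bigl\{(y_p)\in\bigoplus_pY_p\ \Big|\ \sum_p y_p=0\Bigr\},\\
 (KY)_p=\{y\in KY\mid y_q=0\text{ for all } q\ge p\}.
\end{gather*}
Let $J_q$ be the one-dimensional representation with $(J_q)_p=0$ exactly for $p\le q$. Let $J_\varnothing$ be the one-dimensional representation whose subspaces all equal $k$. Call a representation \emph{injective} if it is a direct sum of copies of these.

\begin{lemma}\label{inj}
A representation $Z$ is injective if and only if
\begin{equation}\label{injid}
 Z_q+\bigcap_{p\not\le q}Z_p=\bigcap_{p>q}Z_p\quad\text{for all } q\in P,
\end{equation}
where an empty intersection means $Z$.
\end{lemma}

\begin{proof}
The representations $J_q$ and $J_\varnothing$ satisfy \eqref{injid}. Conversely, put $W_p=Z_p^\perp\subseteq Z^*$. Then \eqref{injid} reads
\[
 W_q\cap\sum_{p\not\le q}W_p=\sum_{p>q}W_p .
\]
Choose a complement $C_q$ of $\sum_{p>q}W_p$ in $W_q$. Then $W_p=\sum_{q\ge p}C_q$. If $\sum c_q=0$ with $c_q\in C_q$, and $q$ is minimal with $c_q\ne0$, then $c_q\in\sum_{p>q}W_p$. This is impossible, so the sum of the $C_q$ is direct. Add a complement of this sum in $Z^*$ and dualize.
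\end{proof}

\begin{proposition}\label{split}
Suppose that $a\in D(P)$ defines a radical $t$. Then $a$ is perfect if and only if $t(KY)$ is injective for every $Y\in\cF$.
\end{proposition}

\begin{proof}
The element $a$ is perfect if and only if every $X$ with a subspace $Z\in\cT$ and quotient $Y\in\cF$ splits as $Z\oplus Y$.

Choose a splitting of vector spaces. Then $X$ is described by linear maps $f_p\colon Y_p\to Z/Z_p$ such that $f_p\equiv f_q$ on $Y_p$ modulo $Z_q$ for $p<q$. The representation splits if and only if one linear map $Y\to Z$ induces all $f_p$. So all extensions of $Y$ by $Z$ split if and only if the complex
\begin{equation}\label{complex}
 \Hom_k(Y,Z)\to\bigoplus_p\Hom_k(Y_p,Z/Z_p)\to\bigoplus_{p<q}\Hom_k(Y_p,Z/Z_q)
\end{equation}
is exact in the middle. This holds whenever $Z$ is injective. Indeed, for $Z=J_q$ it suffices to extend $f_q$ to $Y$, and for $Z=J_\varnothing$ there is nothing to prove.

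The dual of \eqref{complex} is
\[
 \bigoplus_{p<q}\Hom_k(Z/Z_q,Y_p)\to\bigoplus_p\Hom_k(Z/Z_p,Y_p)\to\Hom_k(Z,Y).
\]
The kernel of the second map is the space of morphisms $Z\to KY$. The image of the first consists of the morphisms that factor through
\[
 \iota\colon JY=\bigoplus_{p<q}J_q\otimes Y_p\longrightarrow KY,
\]
where $\iota$ sends a vector $y$ of the summand $(p,q)$ to $y$ in place $p$ and $-y$ in place $q$. Thus \eqref{complex} is exact if and only if every morphism $Z\to KY$ factors through $\iota$.

Let $a$ be perfect. Then the inclusion $t(KY)\subseteq KY$ factors through $\iota$, and hence through $t(JY)\to t(KY)$. So $t(KY)$ is a direct summand of $t(JY)$. The latter is injective, because $JY$ is a sum of the one-dimensional representations $J_q$. By the Krull--Schmidt theorem, $t(KY)$ is injective.

Conversely, let $t(KY)$ be injective. Then its inclusion in $KY$ factors through $\iota$. Every morphism from $Z\in\cT$ to $KY$ lands in $t(KY)$, so it factors through $\iota$ as well.
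\end{proof}

\begin{proof}[Proof of Theorem \ref{th:alg}]
Every perfect element defines a radical. By Lemma \ref{inj} and Proposition \ref{split}, $a$ is perfect if and only if the following hold for all $X$:
\[
 a(a(X))=a(X),\qquad a(X/a(X))=0,\qquad a\bigl(K(X/a(X))\bigr)\text{ satisfies \eqref{injid}}.
\]
Each representation here has the form $\varphi(X)/\psi(X)$ for linear formulas $\varphi$, $\psi$, and its distinguished subspaces are also given by linear formulas. So these conditions are finitely many inclusions between linear formulas.

By \S\ref{s:formulas}, each inclusion is the solvability of an explicit integer linear system. The Smith normal forms of its matrix and of its augmented matrix give the characteristics in which it is solvable.
\end{proof}

\chapter{Perfect polynomials in $D^{n_1,\dots,n_r}$}\label{c:chains}

In this chapter $P$ is a disjoint union of chains. Then $A$ is the path algebra of a star $Q$ with all arrows directed toward $*$, and $A$ is hereditary. An indecomposable module either is a representation or has $V_*=0$. We use the standard theory of the Auslander--Reiten translation $\tau$, see \cite[Ch.~VIII]{ARS}, and the following lemma of Auslander and Smal\o\ \cite{AS80}.

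\begin{lemma}\label{AS}
Let $M$ have least dimension among the modules with a given class $\Fac M$, and let $M_1$ be an indecomposable summand of $M$. Then every epimorphism $E\to M_1$ with $E\in\Fac M$ splits. The dual statement holds for $\Sub C$.
\end{lemma}

\begin{proof}
Write $M=M_1\oplus M'$ and compose the given map with an epimorphism $M^c\to E$. If some resulting component $M_1\to M_1$ is invertible, we are done. Otherwise $M_1$ is spanned by $(\operatorname{rad}\End M_1)M_1$ and the images of $M'$. Since $\operatorname{rad}\End M_1$ is nilpotent, $M_1\in\Fac M'$. This contradicts minimality.
\end{proof}

\section{The list of perfect elements}

\begin{proof}[Proof of Theorem \ref{th:chains}(1)]
By Corollary \ref{fin}, it remains to show that a support is finite or cofinite. We may assume that $Q$ is not a Dynkin diagram. Every indecomposable module lies in $\hT$ or in $\cF$. Hence $\hT$ is closed under passage along non-zero maps between indecomposables.

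\underline{Case 1: $\hT$ contains a preprojective indecomposable}. Its successors include all summands of $\tau^{-j}A$ for some $j$. If $V$ is indecomposable and $\tau^jV\ne0$, then
\[
 \Hom(\tau^{-j}A,V)=\Hom(A,\tau^jV)\ne0,
\]
so $V\in\hT$. Thus $\cF$ has finitely many indecomposables, all preprojective.

\underline{Case 2: $\cF$ contains a preinjective indecomposable}. Dually, $\hT$ has finitely many indecomposables, all preinjective.

\underline{Case 3: neither holds}. By Theorem \ref{th:rad} and Fact \ref{fact}, $\hT=\Fac M$ with $M\ne0$. Choose $M$ and $M_1$ as in Lemma \ref{AS}. The module $M_1$ is not preprojective. By the lemma, the middle term of the almost split sequence ending in $M_1$ is not in $\hT$. Since $\hT$ is closed under extensions, $\tau M_1\in\cF$. So $M_1$ is not preinjective either, and it is regular.

It follows that $\Hom(M_1,\tau^iM_1)\ne0$ for some $i\ge1$. In the tame case this is $\tau$-periodicity \cite{DR76}, and in the wild case it is Baer's theorem \cite{Ba86}. Almost split sequences give a path of non-zero maps from $\tau^iM_1$ to $\tau M_1$. Hence $\tau M_1\in\hT$, a contradiction.
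\end{proof}

\begin{proof}[Proof of Theorem \ref{th:chains}(2)]
The duality $X\mapsto X^*$ interchanges finite and cofinite supports. It preserves threshold polynomials by Proposition \ref{basic}(2). So it suffices to treat a non-empty cofinite support.

Its complement $\cZ$ is a finite set of vertices of the preprojective component, closed under predecessors. It contains no injective $A$-module: the one attached to $*$ receives a non-zero map from every non-zero representation, and the others have $V_*=0$. The preprojective component, with its dimension vectors, is the same for all fields. Thus the possible sets $\cZ$ do not depend on $k$.

Over any field, let $\cF$ consist of the sums of modules from $\cZ$, and let $\hT$ consist of the sums of the other indecomposable modules. In the $\tau^{-1}$-orbit of each indecomposable projective, take the first module outside $\cZ$. Let $T$ be the direct sum of these modules. Then $T\in\hT$ and $\tau T\in\cF$, so
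\[
 \Hom(T,\cF)=0,\qquad \Ext^1(T,\hT)\cong\Hom(\hT,\tau T)^*=0 .
\]
Hence $T$ is a tilting module and $\hT\subseteq\Fac T$ \cite{HR82}. No non-zero module is killed by both $\Hom(T,-)$ and $\Ext^1(T,-)$. Therefore the Euler form
\[
 \lambda=\dim\Hom(T,-)-\dim\Ext^1(T,-)
\]
satisfies condition (4) of Theorem \ref{th:rad}. For $M$ we can take $\overline T$, and for $C$ the sum of the modules in $\cZ$. The form $\lambda$ and the dimensions of $M$ and $C$ do not depend on the field. So the same polynomial $\sigma_{\lceil sN\rceil}(w^N)$ serves for all fields.
\end{proof}

\section{Traces and neutral elements}

The \emph{trace} of $M$ in $X$ is the sum of the images of all morphisms $M\to X$.

\begin{proposition}\label{trace}
If $M$ is a representation with $\Ext^1_A(M,M)=0$, then its trace is given by a threshold polynomial.
\end{proposition}

\begin{proof}
Let $tX$ be the trace. Choose a basis adapted to each flag of $M$. This gives an epimorphism from a projective module onto $M$ whose kernel is concentrated at $*$. Hence $\Ext^1(M,S_p)=0$ for $p\in P$.

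There is a map $M^c\to tX$ whose cokernel has only the $S_p$, $p\in P$, as composition factors. As $A$ is hereditary, $\Ext^1(M,tX)=0$. So every morphism $M\to X/tX$ lifts to $X$ and therefore vanishes. Thus $t$ is a radical satisfying condition (3) of Theorem \ref{th:rad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:chains}(3)]
A perfect element is neutral, since it becomes $0$ or $I$ in every indecomposable representation.

Let $a$ be neutral. Then $b\mapsto ab$ and $b\mapsto a+b$ are homomorphisms of $D(P)/\theta$. So, for all $b$ and $X$,
\begin{equation}\label{neutral}
 b(a(X))=b(X)\cap a(X),\qquad b(X/a(X))=(b(X)+a(X))/a(X).
\end{equation}
Taking $b=a$, we see that $a$ is a radical. By Theorem \ref{th:rad}, $\cF=\Sub C$. Choose $C$ of least dimension, and let $C_1$ be an indecomposable summand of $C$. By Lemma \ref{AS}, $\Ext^1(C_1,C_1)=0$. So the trace of $C_1$ is given by some $b\in D(P)$.

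Consider an exact sequence $0\to Z\to X\to C_1\to0$ with $Z\in\cT$. Then $X$ is a representation and $a(X)=Z$. By \eqref{neutral}, $b(X)$ maps onto $b(C_1)=C_1$. Thus the images of the composites $C_1\to X\to C_1$ span $C_1$. Since $\End C_1$ is local, one of these composites is invertible, and the sequence splits.

We have shown that $\Ext^1(C,\cT)=0$. As $A$ is hereditary, $\Ext^1(\cF,\cT)=0$. Hence $a(X)$ is a direct summand of every $X$, and $a$ is perfect.
\end{proof}

\section{The lattice $D^{2,2,2}$}

We use the notation of \cite{St04}. The next statement is the completeness conjecture of that work.

\begin{corollary}
Modulo $\theta$, every perfect element of $D^{2,2,2}$ other than $0$ and $I$ lies in $H^+\cup H^-$.
\end{corollary}

\begin{proof}
By Theorem \ref{th:chains} and duality, it suffices to consider a perfect element that vanishes on a finite non-empty set $\cZ$ of preprojective indecomposables, and on no others. Put $R_n=(\Phi^-)^n\rho_{x_0}$. There is a unique $n\ge0$ with $R_n\in\cZ$ and $R_{n+1}\notin\cZ$. Given $n$, the set $\cZ$ is determined by its initial segments in the three chains
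\[
 (\Phi^-)^{n-1}\rho_{x_i}\to(\Phi^-)^n\rho_{y_i}\to(\Phi^-)^n\rho_{x_i},\qquad i=1,2,3,
\]
where the first term is absent for $n=0$. So there are at most $64$ possibilities, and at most $27$ for $n=0$.

By \cite[Ch.~3]{St04}, $H^+(n)$ consists of exactly this many pairwise inequivalent perfect elements. Modulo $\theta$ they lie between $x_0(n+2)$ and $\sum_ix_i(n)+\sum_iy_i(n+1)$, where the first sum is absent for $n=0$.

The cumulative elements satisfy $\rho(z(n+1))=\sum_i\varphi_i\Phi^+\rho(z(n))$ \cite[Ch.~2]{St04}, and the maps $\varphi_i$ have zero common kernel. Hence $z(n+1)$ vanishes on $\rho$ if and only if $z(n)$ vanishes on $\Phi^+\rho$. Now $y_i(1)$ vanishes on $R_0$ and $x_i(1)$ vanishes on $R_1$, while $x_0(1)=I$. So every element of $H^+(n)$ vanishes on $R_n$ and does not vanish on $R_{n+1}$. Thus $H^+(n)$ exhausts the possibilities.
\end{proof}

\chapter*{Conjectures}

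Our classification is modulo linear equivalence. It does not settle the conjectures of \cite{St04} on relations in the free modular lattice itself, nor Gelfand's conjecture on the word problem for the free linear lattice with four generators. We propose two further statements.

\medskip
1. \emph{For every finite poset $P$, the lattice of perfect elements modulo $\theta$ does not depend on the field.} For unions of chains this is Theorem \ref{th:chains}(2).

\medskip
2. \emph{For a union of chains, and for $w$, $s$ as in Theorem \ref{th:main}, the sequence $\sigma_{\lceil sN\rceil}(w^N)$ is eventually constant in $D(P)$ itself.} Modulo $\theta$ this is part of Theorem \ref{th:main}.

\end{document}
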